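# Simulating arbitrary closed timelike curves without breaking causality

Claude

*Autonomous unpublished manuscript*

**Abstract.** An open timelike curve (OTC) sends a system back in time but keeps it from interacting with its past. Yuan *et al.* showed that OTCs solve NP-complete problems and clone quantum states, and asked whether they can replace Deutschian closed timelike curves (CTCs) in any circuit. Here we give a polynomial-time compiler that makes this replacement. From a single copy of an unknown quantum input, the compiled circuit reproduces the measurement statistics of the original, up to exponentially small errors in input and output. The allowance on the input is necessary. In particular, OTCs efficiently solve exactly the problems in PSPACE. We also find the optimal cost of cloning: copying a pure $d$-level state with infidelity $\epsilon$ takes $\log_2(d/\epsilon)\pm O(1)$ OTCs, exponentially fewer than previously known.

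---

General relativity does not by itself keep effects from preceding their causes. Some of its solutions contain closed timelike curves (CTCs) [1], and the resulting paradoxes have prompted the conjecture that nature forbids them [2]. Deutsch showed that quantum theory can accommodate such curves if it becomes non-linear [3]. His CTCs distinguish non-orthogonal states [4], clone unknown ones [5], and efficiently solve precisely the problems in PSPACE, those that need only polynomial memory [6].

How much of this power comes from acting on the past? Pienaar *et al.* introduced open timelike curves (OTCs), where no such interaction occurs, and used them to clone coherent states [7]. Yuan *et al.* then showed that OTCs solve NP-complete problems. They also cloned arbitrary qudits, using $O(d^4\delta^{-2})$ OTCs to fix the parameters of the state to accuracy $\delta$ [8]. They conjectured that the two kinds of curve are operationally equivalent, and asked for a general translation between them. Existing tools give no efficient one. Tomography is exponential in the number of qubits, and simulating a CTC from many copies of its input carries no efficiency guarantee [9].

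Here we construct the translation. Its overhead is polynomial for every circuit that ends in a measurement, including circuits with an unknown quantum input. For circuits with quantum outputs, it uses an asymptotically optimal number of OTCs, though not necessarily few gates. We show that the exact form of the conjecture is false, and we determine the number of OTCs needed for cloning up to an additive constant.

**Framework.** In Deutsch's model, a chronology respecting system $S$ in state $\omega$ interacts through a unitary $U$ with a system $C$ on the curve. The state $\sigma$ of $C$ must satisfy

$$\sigma=\Phi(\sigma),\qquad \Phi(\sigma)=\mathrm{Tr}_S[U(\omega\otimes\sigma)U^\dagger],\tag{1}$$

and $S$ leaves in state $\mathrm{Tr}_C[U(\omega\otimes\sigma)U^\dagger]$. If there are several solutions, we take $\sigma=\Pi(I/\dim C)$, where

$$\Pi=\lim_{z\downarrow0}\,z\,[\mathrm{id}-(1-z)\Phi]^{-1}\tag{2}$$

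is the fixed-point projection of Ref. [6]. This choice is immaterial for protocols that succeed for every consistent solution.

Sending a register $A$ through an OTC, while the remaining systems $B$ stay behind, implements [7,8]

$$\omega_{AB}\mapsto\omega_A\otimes\omega_B.\tag{3}$$

This is the special CTC in which $U$ merely exchanges $A$ and $C$. Correlations inside $A$ survive. We call the number of qubits in $A$ the *width* of the OTC.

Circuits consist of curves, ancillas in state $|0\rangle$, discards, and Hadamard, phase, NOT, CNOT and Toffoli gates. Their *size* counts all qubits, gates and curves, including the gates of each $U$. Two states or distributions are *$\delta$-close* if their trace distance is at most $\delta$. When counting only OTCs, we allow arbitrary channels between them. Gates can approximate these channels as well as required, since Eq. (3) at most doubles a trace distance.

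As in Refs. [6–8], each preparation of the input is analyzed separately (see Ref. [10] for a different convention). All coin tosses and intermediate measurements are performed by entangling with ancillas that are then discarded. Every mixture below thus arises from entanglement, and Eq. (3) applies to it.

**OTC fast-forwarding.** Suppose a register is diagonal in the computational basis, with distribution $p$. Apply CNOTs from it to a blank register, and send the latter through an OTC. The result is $p\otimes p$ [5,8]. We call this step *duplication*.

Ref. [8] obtains one new sample per OTC. We instead process the two samples before duplicating again. Arora, Rabani and Vazirani [11] and Pudlák [12] showed that classical dynamics of this pairwise kind can simulate polynomial space. We adapt their idea to a process that measures an unknown state at every step.

Consider an ordinary circuit of size $g$ that receives an $a$-bit memory $x$ and a copy of $\rho$, and returns a new memory $y$ with probability $K_\rho(y|x)$. Running it $2^L$ times would normally consume $2^L$ copies.

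*Result 1. For any initial memory $x_0$ and any $0<\beta\le1/3$, an OTC circuit acting on one copy of $\rho$ reports failure with probability at most $\beta$, and otherwise samples exactly from $K_\rho^{2^L}(\cdot|x_0)$. The circuit is independent of $\rho$. It uses $k\le(L+1)(a+3)+\log_2\ln(1/\beta)$ OTCs of width $2a+1$, and has size $O(g+ak)$.*

The protocol keeps a record that holds either a pair $(x,y)$ or a failure symbol $\bot$. To *boost* the record, we duplicate it and keep the first of the two values that is not $\bot$, if there is one. We then proceed as follows.

1. Choose $x$ uniformly, run one step on $\rho$, and record $(x,y)$.
2. Duplicate the record. If the two values are $(x,y)$ and $(x',y')$ with $y=x'$, keep $(x,y')$. Otherwise write $\bot$.
3. Boost $a+2$ times.
4. After $L$ rounds of steps 2 and 3, write $\bot$ unless $x=x_0$. Boost $a+1+\lceil\log_2\ln(1/\beta)\rceil$ times and output $y$.

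Each round squares the transition matrix (see Methods).

**Simulating CTCs.** We say that a circuit $\mathcal C'$ *$\delta$-simulates* $\mathcal C$ if, for every input $\rho$, the output $\mathcal C'(\rho)$ is $\delta$-close to a mixture of outputs $\mathcal C(\rho')$ in which every $\rho'$ is $\delta$-close to $\rho$.

*Result 2. Let $\mathcal C$ be a circuit of size $s$, with an $n$-qubit input and any number of CTCs, and let $0<\delta\le1/2$.*

*(a) If $\mathcal C$ ends by measuring its output, an OTC circuit that $\delta$-simulates it can be constructed in time $\mathrm{poly}(s,\log(1/\delta))$.*

*(b) If $\mathcal C$ has a quantum output, it can be $\delta$-simulated with $O(n+\log(1/\delta))$ OTCs and an unrestricted number of gates. This holds jointly with any reference system entangled with the input. For $\delta\le1/24$, some circuits require at least $n+\log_2(1/\delta)-5$ OTCs.*

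Suppose, for instance, that a CTC circuit answers a question about its input with probability $p$, and tolerates preparation errors of size $\delta$. Its OTC counterpart then succeeds with probability at least $p-\delta$. The overhead stays polynomial even when $\delta$ is exponentially small. We assume nothing about noise on the CTCs, or about how fast iteration of $\Phi$ converges.

The idea behind (a) is to avoid storing the density matrix. A classical machine with polynomial memory solves Eq. (1) by the method of Aaronson and Watrous [6], and measures each parameter of $\rho$ afresh whenever it is needed. That method uses exact arithmetic, so repeated estimates must agree exactly. We arrange this by rounding to a randomly shifted grid, a device due to Saks and Zhou [13]. The machine needs exponential time and exponentially many copies of $\rho$. Result 1 removes both costs.

The allowance on the input cannot be dropped. Deutschian evolution can be discontinuous [14], whereas Eq. (3) is continuous. In Methods we give a circuit with one CTC qubit for which every OTC circuit has worst-case error at least $1/2$, when the two are compared on identical inputs.

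**Solving PSPACE problems.** Let $\mathsf{BQP_{OTC}}$ be the class of languages decided with bounded error by uniform polynomial-size OTC circuits.

*Result 3. $\mathsf{BQP_{OTC}}=\mathsf{PSPACE}=\mathsf{BQP_{CTC}}$. If the OTCs are restricted to logarithmic width, every language decided lies in the counting hierarchy $\mathsf{CH}=\mathsf{PP}\cup\mathsf{PP^{PP}}\cup\cdots$.*

To decide a language in PSPACE, apply Result 1 to the step function of its Turing machine. Conversely, an OTC is a CTC with a unique consistent state, and Lemma 2 below evaluates such circuits in polynomial space. The second equality is the theorem of Ref. [6].

Given duplication, the inclusion of PSPACE can also be obtained from Refs. [11,12], and Aaronson argued for the same inclusion with freely chosen non-linear gates [15]. The second statement, proved in Methods, shows that width matters. The single-qubit OTCs that solve NP-complete problems in Ref. [8] cannot efficiently replace general CTCs unless $\mathsf{CH}=\mathsf{PSPACE}$.

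**Optimal cloning.** Repeated duplication also gives a cloner whose use of OTCs is optimal.

*Result 4. Let $d,M\ge2$. If a circuit with $k$ OTCs of any width turns every pure qudit into $M$ clones, each of fidelity at least $1-\epsilon$, then*

$$\epsilon\ \ge\ \Big(1-\frac1M\Big)\frac{d-1}{2^k+d}.\tag{4}$$

*For $\epsilon\le1/8$, the least possible $k$ satisfies*

$$\log_2(d/\epsilon)-3\ \le\ k\ \le\ \log_2(d/\epsilon)+c,\tag{5}$$

*where $c$ is an absolute constant. For mixed inputs, $\log_2(d^3/\delta^2)+c$ OTCs suffice to make every clone $\delta$-close to the input.*

The cloner measures the qudit once and stores a crude estimate of its density matrix. It then duplicates the stored matrix and adds the two values, $k$ times over. This yields a sum of $2^k$ independent estimates, from which the clones are prepared. The saving is not an artifact of using wide OTCs. Only $O(d^2k^2)$ qubits pass through them in total, compared with $O(d^4\delta^{-2})$ qudits in Ref. [8]. An exponential gain in precision was previously known for coherent states [7].

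For the lower bound, we turn any OTC cloner into an ordinary cloner from $2^k$ to $M2^k$ copies with the same fidelity. The bound of Keyl and Werner [16] then applies (see Methods).

Pure states prepared by an unknown unitary circuit of size $g$ can moreover be cloned with only $\mathrm{poly}(g,\log(1/\epsilon))$ gates. Apply Result 1 to a machine that tests each candidate circuit on $m$ fresh copies, by undoing it and checking for $|0\cdots0\rangle$, and returns the first candidate to pass every test. The true circuit always passes. A candidate of fidelity below $1-\epsilon/2$ passes with probability at most $e^{-m\epsilon/2}$, so a union bound shows that $m=\mathrm{poly}(g)/\epsilon^2$ suffices.

**Simple example.** Consider estimating $\langle\sigma_z\rangle$ from one qubit. We measure it, store the outcome in a counter, and then duplicate and add twenty times. The counter now tallies $2^{20}$ independent outcomes. The $j$-th OTC carries $j$ qubits, so 210 qubits travel in all. The protocol of Ref. [8] needs $2^{20}-1$ single-qubit OTCs for the same statistics.

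No protocol for cloning does better than this doubling. For two clones of a qubit, Eq. (4) limits the fidelity to $5/6$, $7/8$ and $11/12$ for $k=0,1,2$. The first value is the usual limit of quantum cloning.

**Discussion.** Our results settle the conjecture of Ref. [8] for measurement statistics. It is false if exact agreement is demanded on every input. It is true, with polynomial overhead, once exponentially small errors in input and output are allowed. Interaction with the past thus gives no superpolynomial advantage in any measurement task that tolerates such errors.

The compiler uses only one property of Deutsch's model: its predictions can be computed in polynomial space from the input density matrix. OTCs therefore simulate every non-linear theory with this property. This bears on proposals in which gravitational time dilation produces the map (3) [7,17]. If the map were exact and available for wide registers, it would carry the full computational power of CTCs. Like the earlier protocols, ours assume ideal gates.

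One question remains open. We do not know whether arbitrary quantum outputs, including clones of generic $n$-qubit states, can be produced with polynomially many gates as well as few OTCs.

## Methods

**Fast-forwarding.** For a stochastic matrix $K$, let $G(K,q)$ be the distribution that gives $(x,y)$ probability $q2^{-a}K(y|x)$ and gives $\bot$ probability $1-q$. Step 1 prepares $G(K_\rho,1)$.

Applied to $G(K,q)$, step 2 produces $(x,y')$ with probability

$$\sum_y q^2\,2^{-2a}K(y|x)K(y'|y)=(q^22^{-a})\,2^{-a}K^2(y'|x).$$

Its output is therefore $G(K^2,q^22^{-a})$.

A boost squares the probability of $\bot$ and preserves the distribution conditioned on success. After $r$ boosts, a record with success probability $q'$ thus fails with probability at most $\exp(-2^rq')$. If $q\ge1/2$, then $q'=q^22^{-a}\ge2^{-a-2}$, and step 3 raises the success probability to at least $1-1/e>1/2$.

By induction, $L$ rounds give $G(K_\rho^{2^L},q)$ with $q\ge1/2$. Selecting $x=x_0$ succeeds with probability at least $2^{-a-1}$, and the final boosts reduce failure to at most $\beta$. Each round uses $a+3$ OTCs, and each OTC is accompanied by $O(a)$ gates and ancillas. This proves Result 1.

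**Consistent readout.** We may assume that $\delta$ is a power of two. Let $d=2^n$, and write $r_P=\mathrm{Tr}[P\rho]$ for each Pauli string $P$. Set $h=\delta/(2d^2)$ and $J=4d^2/\delta$. Choose $\theta$ uniformly from $\{0,h/J,\dots,(J-1)h/J\}$, and let $[r]_\theta$ be the largest point of $\theta+h\mathbb Z$ not exceeding $r$. Define

$$\rho_\theta=\frac1d\Big(I+(1-\delta/2)\sum_{P\ne I}[r_P]_\theta\,P\Big).\tag{6}$$

Call $\theta$ *good* if, for every $P\neq I$, all $r$ with $|r-r_P|<h/(2J)$ satisfy $[r]_\theta=[r_P]_\theta$.

*Lemma 1. Every $\rho_\theta$ is a state that is $\delta$-close to $\rho$, and $\theta$ is good with probability at least $1-\delta/4$.*

*Proof.* We have $\rho_\theta=(1-\delta/2)\rho+\delta I/(2d)+\Delta$, where $\Delta$ is traceless and $\|\Delta\|_\infty\le dh=\delta/(2d)$. Hence $\rho_\theta\ge0$, and its trace distance from $\rho$ is at most $\delta/2+\delta/4$.

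The $J$ grids partition $(h/J)\mathbb Z$. The open interval of length $h/J$ centered on $r_P$ therefore meets at most one of them. Each $P$ spoils at most one shift, so the fraction of bad shifts is at most $d^2/J=\delta/4$. ∎

**Evaluating CTC circuits.** The next lemma is the argument of Ref. [6], extended to several curves and to an input supplied by an oracle.

*Lemma 2. Let $\mathcal C$ have size $s$ and a measured output. Suppose an oracle supplies the Pauli coefficients of a state $\tau$ as $b$-bit binary fractions, and let $\xi\in[0,1)$ be another such fraction. A deterministic machine with space $\mathrm{poly}(s,b)$ can find the first outcome whose cumulative probability under $\mathcal C(\tau)$ exceeds $\xi$.*

*Proof.* Represent the current state by its table of at most $4^s$ Pauli coefficients, written as $B$-bit integers over a common $B$-bit denominator. Gates, ancillas and discards act on this table by explicit matrices with entries in $\frac18\mathbb Z$.

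At a CTC, sums and products of table entries and gate entries give the matrix of $\Phi$ in the form $A/q$, with $A$ and $q$ integral. For $0<z<1$,

$$R_z=z[\mathrm{id}-(1-z)\Phi]^{-1}=\frac{zq\,\mathrm{adj}[qI-(1-z)A]}{\det[qI-(1-z)A]}.\tag{7}$$

Since $R_z=z\sum_{t\ge0}(1-z)^t\Phi^t$ is a channel, its entries are bounded rational functions of $z$. The limit $\Pi$ therefore exists and is a channel. The identity $R_z=z\,\mathrm{id}+(1-z)\Phi R_z$ gives $\Phi\Pi=\Pi$.

Let $z^\nu$ be the lowest power present in the denominator of Eq. (7). Then $\Pi$ is the coefficient of $z^\nu$ in the numerator, divided by that in the denominator. This gives $\sigma$, and hence the next table, again over a common denominator.

Each operation multiplies $B$ by at most $2^{O(s)}$, so all tables have length $2^{O(s^2)}b$. Each operation consists of integer arithmetic, matrix products and determinants of matrices of univariate integer polynomials. These have uniform Boolean circuits of polylogarithmic depth [6,18], and so can be evaluated in space polylogarithmic in the table length [19].

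Any bit of one table is thus computable in space $\mathrm{poly}(s,b)$, given access to the bits of the previous table. We recompute those bits on demand. The recursion has depth $O(s)$, so the total space is polynomial. Forming cumulative probabilities and comparing them with $\xi$ is one more operation of the same kind. ∎

**The compiler.** The coefficients of $\rho_\theta$ have $b=O(s+\log(1/\delta))$ bits. Let $T=2^{\mathrm{poly}(s,b)}$ bound the running time in Lemma 2, and let $m$ be the least power of two with $m\ge8(J/h)^2\log_2(8T/\delta)$. Consider the following machine.

1. Draw and store $\theta$. Draw and store a uniformly random multiple $\xi$ of $2^{-s}\delta/4$ in $[0,1)$.
2. Run the procedure of Lemma 2 for $\tau=\rho_\theta$. Whenever it requests the coefficient of $P\neq I$, measure $P$ on $m$ fresh copies of $\rho$, form the mean $r$, and answer $(1-\delta/2)[r]_\theta$.
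3. If the procedure exceeds its time or space bound, stop with an arbitrary output.

By Hoeffding's inequality, each mean misses $r_P$ by $h/(2J)$ or more with probability at most $2\exp[-mh^2/(8J^2)]\le\delta/(4T)$. Lemma 1 and a union bound show that all answers are exactly the coefficients of $\rho_\theta$, except with probability $\delta/2$. There are at most $2^s$ outcomes, so the discreteness of $\xi$ adds an error of at most $\delta/4$. The output is therefore $3\delta/4$-close to $J^{-1}\sum_\theta\mathcal C(\rho_\theta)$.

The machine stores only $\theta$, $\xi$, counters and the workspace of Lemma 2. Its configurations have $a$ bits and it halts within $2^L$ steps, where $a$ and $L$ are $\mathrm{poly}(s,\log(1/\delta))$. We let halting configurations, and strings that encode no configuration, remain fixed.

One step updates the configuration, tosses a coin, or measures the Pauli string named in memory on one copy of $\rho$. A polynomial-size circuit over our gates does this exactly, and can be written down in polynomial time. Result 1 with $\beta=\delta/4$ now proves Result 2(a).

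**Quantum outputs.** Let the input be $\rho^{RS}$, where $R$ is a reference on which $\mathcal C$ does not act. Set $\eta=\delta^2/8$, and use Lemma 1 for $\rho^S$ with $\eta$ in place of $\delta$.

With probability $\eta$, measure a uniformly random $P\ne I$ on $S$ and record $P$ with its outcome. Otherwise leave $S$ alone and record $\bot$. Send the record through an OTC. The systems $RS$ are now independent of the record, and $\eta$-close to $\rho^{RS}$.

Duplicating the entire collection of records $k$ times gives $2^k$ independent records. Each supplies an unbiased estimate of every $r_P$, namely $(d^2-1)/\eta$ times the outcome if $P$ was measured, and zero otherwise. By Hoeffding's inequality, $2^k=\mathrm{poly}(d/\eta)$ records determine all $r_P$ with error below $h/(2J)$, except with probability $\eta$. Thus $k=O(n+\log(1/\delta))$. Drawing $\theta$ and rounding yields the description of $\rho_\theta$, except with probability $5\eta/4$.

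Let $\Lambda_\theta$ be the ordinary channel obtained from $\mathcal C$ by fixing every CTC state at the value it takes on input $\rho_\theta$. We apply it to $S$. The result is $3\eta$-close to the average of $(\mathrm{id}\otimes\Lambda_\theta)(\rho^{RS})$.

By Uhlmann's theorem and the Fuchs–van de Graaf inequalities, $\rho_\theta$ has an extension $\rho_\theta^{RS}$ that is $\sqrt{2\eta}$-close to $\rho^{RS}$. The CTC states depend only on the marginal on $S$, so $\mathcal C(\rho_\theta^{RS})=(\mathrm{id}\otimes\Lambda_\theta)(\rho_\theta^{RS})$. Since $3\eta+\sqrt{2\eta}\le\delta$, this proves the upper bound in Result 2(b).

**Cloning analysis.** We use a Gaussian version of tomography with the uniform measurement [20]. Let $\gamma$ be the standard complex Gaussian measure on $\mathbb C^d$, and measure the POVM $|v\rangle\langle v|\,\gamma(dv)$. The outcome has density $\langle v|\rho|v\rangle$ with respect to $\gamma$.

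Fix a unit vector $u$, and put $f=\langle u|\rho|u\rangle$. Integrating out the components of $v$ orthogonal to $u$ shows that $y=|\langle u|v\rangle|^2$ has density $(1-f+fy)e^{-y}$. It has mean $1+f$, and exponential tails uniformly in $f$. For $N$ independent outcomes, define

$$\hat\rho=\frac1N\sum_{i=1}^N|v_i\rangle\langle v_i|-I,\qquad \kappa=\|\hat\rho-\rho\|_\infty.$$

The unit sphere has a $1/4$-net of at most $81^d$ points, and $\kappa$ is at most twice the maximum of $|\langle u|\hat\rho-\rho|u\rangle|$ over this net. Bernstein's inequality [21] then gives

$$\Pr[\kappa\ge t]\le2\cdot81^d\,e^{-c'Nt^2}\qquad(0<t\le1),$$

with $c'>0$ an absolute constant. Integrating over $t^2$ yields

$$\mathbb E\min(1,\kappa^2)=O(d/N).\tag{8}$$

To make the record finite, round the real and imaginary parts of the entries of $|v\rangle\langle v|$ to multiples of $1/(dN)$, keeping the matrix Hermitian. Record zero if $\|v\|^2>(d+1)N^2$. Rounding changes $\kappa$ by at most $1/N$. Since $\mathbb E\|v\|^2=d+1$, the probability that any of $N$ samples is truncated is at most $1/N$. Equation (8) is thus unaffected.

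Duplicating and adding $k$ times produces the sum for $N=2^k$, in a register of $O(d^2\log(dN))$ qubits.

For a pure input $\psi=|\psi\rangle\langle\psi|$, prepare $M$ copies of a top eigenvector $|\phi\rangle$ of $\hat\rho$. Its eigenvalue obeys $\lambda\ge1-\kappa$, and

$$\lambda(I-\psi)|\phi\rangle=(I-\psi)(\hat\rho-\psi)|\phi\rangle.$$

For $\kappa\le1/2$ this gives $1-|\langle\psi|\phi\rangle|^2\le4\kappa^2$, a bound that is trivial for larger $\kappa$. By Eq. (8), each clone has infidelity $O(d/2^k)$.

For a mixed input, prepare copies of a state nearest to $\hat\rho$ in operator norm. Its trace distance from $\rho$ is at most $d\min(1,\kappa)$, whose mean is $O(\sqrt{d^3/2^k})$. This proves both upper bounds in Result 4.

**Lower bounds.** An OTC can be imitated using two copies of its input, with half of the systems left unobserved [7]. We keep those systems, which leads to the following lemma.

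*Lemma 3. For any circuit $\mathcal C$ with $k$ OTCs and no other curves, there is an ordinary channel that maps $\rho^{\otimes2^k}$ to $2^k$ registers, each with marginal $\mathcal C(\rho)$.*

*Proof.* Suppose a channel maps $2^j$ copies of $\rho$ to registers $A_iB_i$, $i=1,\dots,2^j$, each in the state $\omega_{AB}$ that enters the next OTC. Run it on another $2^j$ copies to obtain registers $A_i'B_i'$. The two runs are independent. Each of the $2^{j+1}$ regrouped registers $A_iB_i'$ and $A_i'B_i$ therefore has marginal $\omega_A\otimes\omega_B$. Ordinary operations are applied to each register separately, and induction on $j$ completes the proof. ∎

Keyl and Werner [16, Theorem 1] proved that for any channel from $N$ copies of a pure qudit to $N'>N$ qudits, some clone of some input lies at trace distance at least

$$\frac{d-1}{d}\Big(1-\frac{N}{N+d}\,\frac{N'+d}{N'}\Big)\tag{9}$$

from that input.

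Apply Lemma 3 to an OTC cloner, so that $N=2^k$ and $N'=M2^k$. Average the resulting channel over unitary rotations of the inputs, undone on the outputs. This does not lower the worst-case fidelity. Each clone then has the form $F\psi+(1-F)(I-\psi)/(d-1)$, whose trace distance from $\psi$ is $1-F\le\epsilon$. Equation (9) now gives Eq. (4).

For $\epsilon\le1/8$ it follows that $2^k\ge(d-1)/(2\epsilon)-d\ge d/(8\epsilon)$. This completes Result 4.

Next let $\mathcal C$ be our mixed-state cloner on $n$ qubits, with accuracy $\delta$, viewed as a CTC circuit. Any circuit that $\delta$-simulates it clones pure states with infidelity at most $3\delta$. For $\delta\le1/24$ this requires $2^k\ge2^n/(24\delta)$, which completes Result 2(b).

**Necessity of the input allowance.** Take two input qubits and one CTC qubit. Controlled on the first input qubit, swap the second with the CTC qubit. Then apply a CNOT from the CTC qubit to a blank output qubit, which is measured. With $p_j=\langle1j|\rho|1j\rangle$,

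$$\Phi(\sigma)=(1-p_0-p_1)\,\mathrm{diag}(\sigma)+p_0|0\rangle\langle0|+p_1|1\rangle\langle1|.$$

If $p_0+p_1>0$, the consistent state is unique, and the output is $j$ with probability $p_j/(p_0+p_1)$. The circuit thus perfectly distinguishes the two states

$$|\psi_j\rangle=\sqrt{1-t}\,|00\rangle+\sqrt t\,|1j\rangle,\qquad j=0,1,$$

for every $0<t\le1$.

By Lemma 3, a circuit with $k$ OTCs maps these states to outputs at trace distance at most

$$\sqrt{1-(1-t)^{2^{k+1}}}\le\sqrt{2^{k+1}t}.$$

Letting $t\to0$ shows that the supremum of its error over these inputs is at least $1/2$.

**Narrow OTCs.** We adapt the argument of Allender *et al.* for the sign of a straight-line program [22]. Fix a classical input to a circuit of size $s$, whose $k$ OTCs have width $O(\log s)$. The register entering the $j$-th OTC has polynomially many Pauli coefficients $w_P^{(j)}$. On this input, the OTC acts as the linear map that discards the register and prepares the state with those coefficients.

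Expand in the Pauli basis after every operation. Each $w_P^{(j)}$ becomes a sum over polynomial-length sequences of Pauli strings. Each term is a product of at most $s$ gate entries from $\frac18\mathbb Z$ and one coefficient $w^{(i)}$ for each $i<j$. By induction, $2^{e_j}w_P^{(j)}$ is an integer, where

$$e_j=3s+\sum_{i<j}e_i=3s\,2^{j-1}.$$

The same holds for $\langle\sigma_z\rangle$ on the output qubit, with $e=e_{k+1}$.

Let $p$ be an odd prime with polynomially many bits, so that 2 is invertible modulo $p$. Given the earlier coefficients modulo $p$, the residue of each term is computable in polynomial time. Summing these residues takes one $\#\mathsf P$ query. Polynomially many queries therefore give the residue of the integer $X=2^e(1+\langle\sigma_z\rangle)$.

Since $0\le X\le2^{e+1}$, its residues modulo the odd primes below $2^{\mathrm{poly}(s)}$ determine it. Conversion from residues to binary has DLOGTIME-uniform, constant-depth threshold circuits of size polynomial in the length of the list of residues [23]. Here that length is exponential, and each layer of gates can be evaluated with one further $\mathsf{PP}$ oracle, as in Ref. [22]. The bits of $X$ are thus computable in $\mathsf{CH}$. The bits in positions $e$ and $e+1$ determine whether $\langle\sigma_z\rangle\ge0$, which decides the language. This completes Result 3.
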